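\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\sn}{\mathbb S^n}
\newcommand{\ball}{\mathbb B^{n+1}}
\newcommand{\R}{\mathbb R}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\wn}[2]{\|#1\|_{[#2]}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Funk Transforms with Two Centers]
{A Short Proof of the Two-Center Theorem for Shifted Funk Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 44A12}

\begin{abstract}
Agranovsky and Rubin proved that a continuous function on the unit sphere is
determined by its integrals over the sections by $k$-planes through two distinct
interior points. They recovered the function by a series and found in which norms
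this series converges. We give a short proof of these results. The operator
generating the series turns out to multiply a weighted maximum norm by a constant
less than one. This fact replaces the study of a dynamical system on the sphere and
gives an exact formula for the error. The required one-center results are obtained
by passing to polar coordinates about the center.
\end{abstract}

\maketitle

\section{Introduction}

Let $a$ be a point inside the unit sphere $\sn\subset\R^{n+1}$, and let
$\Gr_a(n+1,k)$, $1\le k\le n$, be the set of affine $k$-planes containing $a$. The
shifted Funk transform of $f\in C(\sn)$ is
\begin{equation}\label{Fa}
(F_af)(E)=\int_{\sn\cap E}f(x)\,d\sigma(x),\qquad E\in\Gr_a(n+1,k).
\end{equation}
This article is concerned with the recovery of $f$ from the pair $(F_af,F_bf)$,
where $a\ne b$.

When $a$ is the origin $o$, one has the classical transform of Funk \cite{Fu} and
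Helgason \cite{H}, which determines exactly the even part of $f$. For $a\ne o$ and
$k=n$, following the work of Salman \cite{Sa}, the operator $F_a$ was reduced to
$F_o$ by Quellmalz \cite{Q,Q1} and Rubin \cite{Ru18}. Agranovsky and Rubin \cite{AR}
carried out the reduction for all $k$ and discovered that two centers determine $f$
completely. For $k>1$ they represented $f$ by a series $\sum_jW^jq$, where $q$ is
computed from the data and $W$ is a product of two weighted reflections. They showed
that the series converges locally uniformly away from one point $a^*\in\sn$, and that
it converges in $L^p(\sn)$ precisely for $1\le p<n/(k-1)$. Agranovsky \cite{Ag} then
gave a group-theoretic proof of the reduction and characterized all injective pairs
of centers, including exterior ones, which we do not consider.

Both proofs for two centers rest on the orbits of a self-map of $\sn$. In \cite{AR}
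one shows that the orbits are attracted to a fixed point, estimates a product of
weights along each orbit, and obtains uniformity by a covering argument. In \cite{Ag}
injectivity is derived from the classification of the orbits of M\"obius
transformations induced on two-dimensional sections.

Our aim is to prove the main results of \cite{AR} without these tools. We observe
that the norm
\[
\wn{f}{a^*}=\max_{x\in\sn}|x-a^*|^{2(k-1)}|f(x)|
\]
satisfies
\begin{equation}\label{intro}
\wn{Wf}{a^*}=\lambda^{k-1}\wn{f}{a^*},\qquad 0<\lambda<1.
\end{equation}
This is a direct consequence of the formula for the distance between the images of
two points under an inversion. Uniqueness, pointwise convergence, and locally uniform
convergence follow at once, with a geometric rate. We also replace the M\"obius change
of variables in the reduction of $F_a$ to $F_o$ by the radial projection from $a$.
Apart from calculus, the only result used without proof is the classical inversion
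theorem for $F_o$, which \cite{AR} uses as well.

The reflection operators, the series, and the constant $\lambda$ come from \cite{AR},
and our passage from local to $L^p$ estimates follows the scheme of that paper. Polar
coordinates about the common point of the planes are standard for sections of convex
bodies, where two-point uniqueness theorems are due to Falconer and Gardner; see
\cite{Fa,Ga}. Projection from $a$ onto a hyperplane was applied to truncated spherical
sections in \cite[Section 4]{Ru18}; see also Kurusa \cite{Ku}. Our weight is the one
that accompanies the stereographic projection when the center lies on the sphere
\cite{Ru21}. To our knowledge, (\ref{intro}) has not been used in the two-center
problem before.

\medskip
\noindent{\bf Plan of the Paper.}
Section 2 collects elementary facts about chords. Section 3 treats one center,
Section 4 treats two centers, and Section 5 deals with convergence in norm.
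Theorems \ref{one}, \ref{two}, \ref{unif}, and \ref{Lp} correspond to the four main
results of \cite{AR}, namely, Theorems 3.4, 4.2, 5.2, and 5.4. In \cite{AR} the first
of them is phrased in terms of a M\"obius transformation. Section 6, which is not
needed for the rest of the paper, recovers that formulation too.

\section{Preliminaries}

\subsection{Notation}
We write $\ball$ for the open unit ball, $d\sigma$ for the surface area measure on a
sphere of any dimension, and $\|\cdot\|_p$ for the norm in $L^p(\sn)$. Unless otherwise
stated, $1<k\le n$. The dimension of the sections in (\ref{Fa}) is denoted by
\[
d=k-1.
\]

\subsection{Chords and Reflections}
Fix $a\in\ball$. For a unit vector $\theta$, let $x(\theta)=a+r(\theta)\theta$,
$r(\theta)>0$, be the point where the ray from $a$ in the direction $\theta$ meets
$\sn$. The quadratic equation $|a+t\theta|^2=1$ has the roots $r(\theta)$ and
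$-r(-\theta)$. Their product is $|a|^2-1$ and their sum is $-2a\cdot\theta$. Hence
\begin{equation}\label{vieta}
r(\theta)\,r(-\theta)=1-|a|^2,\qquad
\ell(\theta):=x(\theta)\cdot\theta=\frac{r(\theta)+r(-\theta)}2 .
\end{equation}
In particular, $\ell$ is positive and even.

The reflection $\tau_a:x(\theta)\mapsto x(-\theta)$ interchanges the endpoints of every
chord through $a$. By (\ref{vieta}),
\begin{equation}\label{tau}
\tau_ax=a-J_a(x)(x-a),\qquad
J_a(x):=\frac{|\tau_ax-a|}{|x-a|}=\frac{1-|a|^2}{|x-a|^2}.
\end{equation}
Setting $X=x-a$ and $Y=y-a$ in the identity
\[
\left|\frac X{|X|^2}-\frac Y{|Y|^2}\right|^2=\frac{|X-Y|^2}{|X|^2|Y|^2},
\]
we obtain the distance formula
\begin{equation}\label{dist}
|\tau_ax-\tau_ay|^2=J_a(x)\,J_a(y)\,|x-y|^2,\qquad x,y\in\sn.
\end{equation}
As in \cite{AR}, we define
\begin{equation}\label{Wa}
(W_af)(x)=J_a(x)^d\,f(\tau_ax).
\end{equation}
Since $J_a(\tau_ax)=1/J_a(x)$, the operator $W_a$ is an involution of $C(\sn)$.

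\section{The Transform with One Center}

\subsection{Reduction to the Classical Case}
Consider the operator
\[
(U_af)(\theta)=\frac{r(\theta)^d}{\ell(\theta)}\,f(x(\theta)),\qquad\theta\in\sn .
\]
It is a bijection of $C(\sn)$, because $\theta\mapsto x(\theta)$ is a homeomorphism and
the weight is positive and continuous. Since $J_a(x(\theta))=r(-\theta)/r(\theta)$ and
$\ell$ is even,
\begin{equation}\label{parity}
(U_aW_af)(\theta)=(U_af)(-\theta).
\end{equation}

\begin{lemma}\label{radial}
Let $V\in\Gr_o(n+1,k)$, and let $R_V$ be the radius of the sphere
$\Sigma=\sn\cap(a+V)$. Then, for $f\in C(\sn)$,
\begin{equation}\label{red}
(F_af)(a+V)=R_V\,(F_oU_af)(V).
\end{equation}
\end{lemma}

\begin{proof}
The center $z$ of $\Sigma$ is orthogonal to $V$. Therefore, at the point
$x=x(\theta)$, $\theta\in\sn\cap V$, the unit normal $\nu=(x-z)/R_V$ to $\Sigma$ in
$a+V$ satisfies $\nu\cdot\theta=\ell(\theta)/R_V$. The usual formula for the solid
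angle with vertex $a$ in the $k$-plane $a+V$ gives
\[
d\sigma(x)=\frac{r(\theta)^d}{\nu\cdot\theta}\,d\sigma(\theta)
=R_V\,\frac{r(\theta)^d}{\ell(\theta)}\,d\sigma(\theta).
\]
Multiplying by $f(x)$ and integrating, we get (\ref{red}).
\end{proof}

We recall the classical result; see \cite{H} and \cite[Theorem 5.3]{Ru13}.

\begin{theorem}\label{funk}
The transform $F_o$ annihilates odd functions, and its restriction $\tilde F_o$ to even
continuous functions is injective. If $\Phi=\tilde F_of$, then
\[
f(x)=\lim_{s\to1}\left(\frac1{2s}\frac{\partial}{\partial s}\right)^{d}
\left[\frac{\pi^{-d/2}}{\Gamma(d/2)}
\int_0^s(s^2-t^2)^{d/2-1}\,\Phi_x(t)\,t^d\,dt\right],
\]
where $\Phi_x(t)$ is the mean value of $\Phi(V)$ over all $V$ for which the
$d$-sphere $\sn\cap V$ lies at geodesic distance $\arccos t$ from $x$.
\end{theorem}

\begin{definition}\label{even}
A function $f\in C(\sn)$ is {\it $a$-even} if $W_af=f$, and {\it $a$-odd} if
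$W_af=-f$. These functions form the subspaces $C_a^+(\sn)$ and $C_a^-(\sn)$. We write
$\tilde F_a$ for the restriction of $F_a$ to $C_a^+(\sn)$.
\end{definition}

Every $f\in C(\sn)$ is the sum of its parts $f_a^\pm=(f\pm W_af)/2\in C_a^\pm(\sn)$.

\begin{theorem}\label{one}
The kernel of $F_a$ is $C_a^-(\sn)$, and $\tilde F_a$ is injective. If $f\in C(\sn)$,
$g=F_af$, and $G(V)=g(a+V)/R_V$, then
\begin{equation}\label{inv}
f_a^+(x)=(\tilde F_a^{-1}g)(x)
=\frac{1-a\cdot x}{|x-a|^k}\,(\tilde F_o^{-1}G)\left(\frac{x-a}{|x-a|}\right).
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{parity}), $U_af_a^+$ and $U_af_a^-$ are the even and odd parts of $U_af$. By
(\ref{red}), $G=F_oU_af=\tilde F_oU_af_a^+$. Hence $g=0$ if and only if $f_a^+=0$.
Moreover, $g=\tilde F_af_a^+$ and $f_a^+=U_a^{-1}\tilde F_o^{-1}G$. This is (\ref{inv}),
because $r(\theta)=|x-a|$ and $\ell(\theta)=(1-a\cdot x)/|x-a|$ for $x=x(\theta)$.
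\end{proof}

\subsection{The M\"obius Form of the Inversion Formula}
To compare Theorem \ref{one} with \cite{AR}, put $s_a=\sqrt{1-|a|^2}$, and let $A$ be
the linear map that fixes $a$ and multiplies the vectors of $a^\perp$ by $s_a$. For
$|y|\le1$ set
\[
\varphi_ay=\frac{a-Ay}{1-a\cdot y},\qquad \mu(y)=\frac{s_a}{1-a\cdot y}.
\]
Let $M_af=\mu^d\,(f\circ\varphi_a)$ and $(N_a\Phi)(E)=\Phi(\varphi_aE)$, where
$\varphi_aE$ is the plane spanned by $\varphi_a(E\cap\ball)$.

\begin{theorem}\label{mob}
The operators $M_a$ and $N_a$ are bijective, and $F_a=N_aF_oM_a$. A function
$f\in C(\sn)$ is $a$-even ($a$-odd) if and only if $M_af$ is even (odd). Consequently,
$\tilde F_a^{-1}=M_a^{-1}\tilde F_o^{-1}N_a^{-1}$.
\end{theorem}

We shall not use this statement, and postpone its proof to Section \ref{last}.

\section{The Transform with Two Centers}

For $u\in\sn$ we define a norm on $C(\sn)$ by
\[
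\wn fu=\max_{x\in\sn}|x-u|^{2d}\,|f(x)| .
\]

\begin{lemma}\label{key}
If $c\in\ball$ lies on the chord with endpoints $u,v\in\sn$, then
\begin{equation}\label{keyeq}
\wn{W_cf}u=\left(\frac{|c-u|}{|c-v|}\right)^{d}\wn fv,\qquad f\in C(\sn).
\end{equation}
\end{lemma}

\begin{proof}
We have $\tau_cu=v$. Write (\ref{dist}) for the center $c$ with $y=u$, raise it to the
power $d$, and multiply by $|f(\tau_cx)|$. This gives
\[
|\tau_cx-v|^{2d}\,|f(\tau_cx)|=J_c(u)^d\,|x-u|^{2d}\,|(W_cf)(x)| .
\]
Now take the maximum over $x\in\sn$ and recall that $J_c(u)=|c-v|/|c-u|$.
\end{proof}

Let $a,b\in\ball$ be distinct. Denote the endpoints of the chord through them by $a^*$
and $b^*$, so that the four points follow in the order $a^*,a,b,b^*$. Then
\begin{equation}\label{lambda}
\lambda:=\frac{|a-a^*|}{|b-a^*|}\cdot\frac{|b-b^*|}{|a-b^*|}\in(0,1),
\end{equation}
since both fractions lie in $(0,1)$. Put $W=W_aW_b$ and $\tilde W=W_bW_a$. Applying
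Lemma \ref{key} twice, we find
\begin{equation}\label{contr}
\wn{Wf}{a^*}=\left(\frac{|a-a^*|}{|a-b^*|}\right)^{d}\wn{W_bf}{b^*}
=\lambda^d\,\wn f{a^*}.
\end{equation}

\begin{theorem}\label{two}
Let $1<k\le n$. The system $F_af=g$, $F_bf=h$ has at most one solution $f\in C(\sn)$.
If the solution exists, then
\begin{align}
f(x)&=\sum_{j=0}^\infty(W^jq)(x),\quad x\ne a^*,&
q&=2\,[\tilde F_a^{-1}g-W_a\tilde F_b^{-1}h],\label{ser1}\\
f(x)&=\sum_{j=0}^\infty(\tilde W^j\tilde q)(x),\quad x\ne b^*,&
\tilde q&=2\,[\tilde F_b^{-1}h-W_b\tilde F_a^{-1}g].\label{ser2}
\end{align}
Moreover, the partial sums $S_m=\sum_{j=0}^{m-1}W^jq$ satisfy
\begin{equation}\label{err}
\wn{f-S_m}{a^*}=\lambda^{dm}\,\wn f{a^*},
\end{equation}
and the same holds for the partial sums of (\ref{ser2}) with $b^*$ in place of $a^*$.
\end{theorem}

\begin{proof}
If $f$ is a solution, Theorem \ref{one} gives
\[
q=(f+W_af)-W_a(f+W_bf)=f-Wf .
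\]
The sum $S_m$ therefore telescopes:
\begin{equation}\label{rem}
f-S_m=W^mf .
\end{equation}
Now (\ref{contr}) yields (\ref{err}), and (\ref{err}) yields (\ref{ser1}). Thus $g$ and
$h$ determine $f$ outside $a^*$, and hence everywhere by continuity. Interchanging
$(a,a^*,g)$ and $(b,b^*,h)$, which does not affect $\lambda$, we obtain the statements
about (\ref{ser2}).
\end{proof}

\begin{remark}
The case $k=1$, considered in \cite[Theorem 4.4]{AR}, also follows from (\ref{dist}).
Here the value of $F_af$ on the line $L_{a,x}$ through $a$ and $x\in\sn$ is
$f(x)+f(\tau_ax)$. With $T=\tau_b\tau_a$, the data give
\begin{align*}
q(x)&:=g(L_{a,x})-h(L_{b,\tau_ax})=f(x)-f(Tx),\\
\tilde q(x)&:=h(L_{b,x})-g(L_{a,\tau_bx})=f(x)-f(T^{-1}x).
\end{align*}
Let $x\ne a^*,b^*$ and $\kappa(x)=|x-b^*|/|x-a^*|$. For $c\in\{a,b\}$, the quotient of
the equalities (\ref{dist}) with $y=a^*$ and $y=b^*$ gives
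$\kappa(\tau_cx)=J_c(a^*)/\kappa(x)$. Hence $\kappa(Tx)=\lambda\,\kappa(x)$, so that
$T^mx\to b^*$ and $T^{-m}x\to a^*$ as $m\to\infty$. Since
$f(a^*)+f(b^*)=g(L_{a,a^*})$, telescoping yields
\[
2f(x)=\sum_{j=0}^\infty q(T^jx)+\sum_{j=0}^\infty\tilde q(T^{-j}x)+g(L_{a,a^*}).
\]
\end{remark}

\section{Convergence of the Series in Norm}

In this section $1<k\le n$, $f\in C(\sn)$, $g=F_af$, and $h=F_bf$. By symmetry, it is
enough to give the proofs for the series (\ref{ser1}).

\subsection{Locally Uniform Convergence}

\begin{theorem}\label{unif}
The series (\ref{ser1}) and (\ref{ser2}) converge to $f$ uniformly on compact subsets
of $\sn\setminus\{a^*\}$ and $\sn\setminus\{b^*\}$, respectively.
\end{theorem}

\begin{proof}
By (\ref{err}), for every $\delta>0$,
\begin{equation}\label{out}
|f(x)-S_m(x)|\le(2/\delta)^{2d}\,\lambda^{dm}\,\|f\|_\infty
\qquad\text{if }\ |x-a^*|\ge\delta .
\end{equation}
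The right-hand side tends to zero as $m\to\infty$.
\end{proof}

\subsection{Convergence in $L^p$}

\begin{theorem}\label{Lp}
Let $p_0=n/(k-1)$. If $1\le p<p_0$, then both series converge to $f$ in $L^p(\sn)$,
with a geometric rate. If $p_0\le p\le\infty$ and $f\not\equiv0$, then neither of them
converges to $f$ in $L^p(\sn)$.
\end{theorem}

\begin{proof}
Letting $y\to x$ in (\ref{dist}), we see that the differential of $\tau_a$ at $x$
multiplies the length of every tangent vector by $J_a(x)$. So the Jacobian of $\tau_a$
on $\sn$ is $J_a^n=J_a^{dp_0}$, and $W_a$ preserves the $L^{p_0}$-norm. The same is true
for $W_b$. By (\ref{rem}),
\begin{equation}\label{iso}
\|f-S_m\|_{p_0}=\|f\|_{p_0}\qquad\text{for all }m .
\end{equation}
This proves the second assertion, since convergence in $L^p(\sn)$ with $p\ge p_0$
implies convergence in $L^{p_0}(\sn)$.

Let $p<p_0$. On the cap $|x-a^*|<\delta$, whose area is $O(\delta^n)$, we use H\"older's
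inequality and (\ref{iso}). Outside the cap we use (\ref{out}). This gives
\[
\|f-S_m\|_p\le C\,\|f\|_\infty\left(\delta^{\,n/p-d}+\delta^{-2d}\lambda^{dm}\right),
\qquad C=C(n,k,p).
\]
For $\delta=\lambda^{m/3}$ the expression in parentheses equals
$\lambda^{m(n/p-d)/3}+\lambda^{md/3}$. It tends to zero geometrically, because
$n/p>d$.
\end{proof}

\section{Proof of Theorem \ref{mob}}\label{last}

We use the conformality of $\varphi_a$ on $\sn$, as Quellmalz \cite{Q1} did for $k=n$,
but read it off from a known identity \cite[Theorem 2.2.2]{Rud} instead of computing
the Jacobi matrix. The map $A$ is symmetric, $Aa=a$, and $A^2y=s_a^2y+(a\cdot y)a$.
Hence
\[
(a-Ax)\cdot(a-Ay)=(1-a\cdot x)(1-a\cdot y)-s_a^2(1-x\cdot y),
\]
that is,
\begin{equation}\label{rudin}
1-\varphi_ax\cdot\varphi_ay=\mu(x)\,\mu(y)\,(1-x\cdot y),\qquad |x|,|y|\le1.
\end{equation}
Taking $x=y$, we see that $\varphi_a$ maps $\ball$ and $\sn$ into themselves. Taking
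$x=o$, we get $1-a\cdot\varphi_ay=s_a\mu(y)$, while the formula for $A^2$ gives
$a-A\varphi_ay=s_a\mu(y)\,y$. Therefore $\varphi_a\varphi_ay=y$ and
$\mu(\varphi_ay)\,\mu(y)=1$, so that $M_a^{-1}=M_a$. Since $\varphi_a$ is a
fractional-linear involution interchanging $o$ and $a$, it interchanges the sections
of the closed ball by $k$-planes through these points. Thus $N_a$ is bijective.

For $x,y\in\sn$, the equality (\ref{rudin}) reads
\[
|\varphi_ax-\varphi_ay|^2=\mu(x)\,\mu(y)\,|x-y|^2 .
\]
Letting $x\to y$, we conclude that the differential of $\varphi_a|_{\sn}$ at $y$
multiplies all lengths by $\mu(y)$, and hence all $d$-dimensional volumes by
$\mu(y)^d$. For $E\in\Gr_a(n+1,k)$, the substitution $x=\varphi_ay$ now gives
\[
(F_af)(E)=\int_{\sn\cap\varphi_aE}\mu(y)^d\,f(\varphi_ay)\,d\sigma(y)
=(N_aF_oM_af)(E).
\]

Finally, $\varphi_a$ takes diameters to chords through $a$, whence
$\tau_a\varphi_ay=\varphi_a(-y)$ on $\sn$. Comparing the factors by which the two sides
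multiply lengths, we get $J_a(\varphi_ay)\,\mu(y)=\mu(-y)$. It follows that
$(M_aW_af)(y)=(M_af)(-y)$, which is the assertion about parity. The formula for
$\tilde F_a^{-1}$ is now a consequence of Theorem \ref{funk}. \qed

\end{document}
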